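# Exact Bounds on the Natural Islands of the Scale-Invariant NMSSM

Claude

*Autonomous unpublished manuscript*

**Abstract**

Agashe, Cui and Franceschini found that, with natural stops and negligible $A$-terms, the scale-invariant NMSSM yields a 125 GeV Higgs boson only if it becomes non-perturbative below the GUT scale. We strengthen their analysis in three ways, keeping the full Higgs mixing and the leading stop correction.

First, the exclusion extends to large $A$-terms. For $\lambda^2+\kappa^2\le 1/2$ and any $A_\kappa$ and $\tan\beta$, one needs $A_\lambda>0.9\,\mu$ if the observed state is the lightest CP-even scalar, and $A_\lambda>\mu/3$ if it is the second lightest.

Second, at vanishing $A$-terms the exclusion extends to all couplings, for $\mu\le200$ GeV and $1\le\tan\beta\le2$. This follows from an exact sum rule for Higgs decay to $R$-axions.

Third, we obtain necessary and sufficient conditions for global vacuum stability. For arbitrary $A$-terms, the minimization over all ten real Higgs fields reduces to an explicit problem in one variable, and every charge-breaking minimum has a vanishing singlet field. For vanishing $A$-terms, stability is decided by one closed-form inequality.

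## 1 Introduction

The Higgs boson is much heavier than the MSSM allows at tree level, and making up the difference with stop loops costs fine-tuning. The scale-invariant NMSSM [2] offers a remedy. Its coupling $\lambda SH_uH_d$ generates both the $\mu$-term and a new Higgs quartic. The same coupling mixes the Higgs boson with the singlet. A heavier singlet pulls the Higgs mass down, and a lighter one pushes it up.

Agashe, Cui and Franceschini (ACF) [1] surveyed both possibilities, allowing the stops to supply at most the last 15 GeV. For negligible $A$-terms they found no perturbative solution. They did find two non-perturbative branches, of which the one with $\kappa>\lambda/\sin2\beta$ is the less tuned. They also showed that deeper minima remove much of the parameter space. Their analytic arguments use two-state mixing and expansions in mixing angles or mass ratios. Their analytic vacuum study is completed only in a limit where the singlet and doublets decouple.

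Several other works bear on these questions.

- Singlet mixing vanishes along a known line in $A_\lambda$, which has been studied as an alignment limit [3]. Large $\lambda$ was explored numerically in [4], and the push-up effect in [5].
- Necessary conditions for vacuum stability have been derived along selected field directions [6, 7]. Charge-breaking global minima were found in [8], where $S=0$ was identified as one dangerous direction.
- A complete stability test was given in [9]. It solves a polynomial system by computer, with generically 52 complex solutions at each parameter point. Analytic tests are known for two doublets without a singlet [10]. We borrow the gauge-invariant bilinears and the Lagrange multiplier of [9, 10].
- Higgs decay to the light pseudoscalar of the small-$A$ limit was computed in [11]. Our sum rule is an exact extension of the large-singlet formula of Dobrescu and Matchev.

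Our findings are as follows. The perturbative exclusion of ACF holds for $A_\lambda$ up to a sizable fraction of $\mu$, whatever the value of $A_\kappa$: see eqs. (21) and (22). At vanishing $A$-terms, vacuum stability caps the pull-down on one non-perturbative branch, eq. (23). At small $\tan\beta$ and natural $\mu$, Higgs decays then remove both branches. The stability problem itself is solved by eqs. (14), (16) and (19). The key point is that eliminating the doublets leaves a potential of the same form as that of the singlet alone.

Throughout, "exact" refers to the potential (1) below. Like ACF, we omit loops of $\lambda$ and $\kappa$. All numbers are direct evaluations of the formulae shown.

Section 2 fixes the notation. Section 3 derives a general mass inequality and the stability conditions. Sections 4 and 5 treat the push-up and pull-down scenarios, and Section 6 concludes.

## 2 The Model

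The superpotential is $\lambda \hat S\hat H_u\hat H_d+\frac\kappa3\hat S^3$, with $\lambda>0$ and real $\kappa\ne0$. Define
$$x=|H_u|^2,\qquad y=|H_d|^2,\qquad P=H_u^0H_d^0-H_u^+H_d^- .$$
These take all values with $x,y\ge0$ and $|P|^2\le xy$. Electric charge is broken exactly when $|P|^2<xy$. The potential is
$$
\begin{aligned}
V={}&V_S+(m_{H_u}^2+\lambda^2|S|^2)x+(m_{H_d}^2+\lambda^2|S|^2)y-2\,{\rm Re}(bP)\\
&+\lambda^2|P|^2+\frac{g^2}{4}(x-y)^2+\frac{g_2^2}{2}(xy-|P|^2)+\delta\,x^2 ,
\end{aligned}\tag{1}
$$
where $g^2=(g_1^2+g_2^2)/2$ and
$$V_S=\kappa^2|S|^4+\tfrac23\kappa\,{\rm Re}(A_\kappa S^3)+m_S^2|S|^2,\qquad b=\lambda(A_\lambda S+\kappa S^{*2}).$$
The term with $\delta\ge0$ is the leading stop correction, as in [12]. The quartic part of $V$ is positive definite, so a global minimum exists.

The realistic vacuum has $H_u^0=v\sin\beta$, $H_d^0=v\cos\beta$ and $S=s$, with $v=174$ GeV. We take real $A$-terms. Reversing the signs of $S$ and both $A$-terms if necessary, we have $\mu=\lambda s>0$. We write
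$$\sigma=\sin2\beta,\qquad a=\frac{A_\lambda}{\mu},\qquad \Delta_t=4\delta v^2\sin^4\beta,\qquad M_0^2=m_Z^2\cos^22\beta+\Delta_t .$$
Thus $M_0^2$ is the MSSM value of the squared Higgs mass.

In the basis of the SM-like doublet, the orthogonal doublet and the singlet, the CP-even mass-squared matrix is
$$
\begin{aligned}
\mathcal M_{11}&=M_0^2+\lambda^2v^2\sigma^2,\\
\mathcal M_{12}&=(\lambda^2v^2-m_Z^2)\sigma\cos2\beta+\Delta_t\cot\beta,\\
\mathcal M_{22}&=M_A^2+(m_Z^2-\lambda^2v^2)\sigma^2+\Delta_t\cot^2\beta,\\
\mathcal M_{13}&=\lambda v\,[2\mu-\sigma(A_\lambda+2\kappa s)],\\
\mathcal M_{23}&=-\lambda v(A_\lambda+2\kappa s)\cos2\beta,\\
\mathcal M_{33}&=4\kappa^2s^2+\kappa sA_\kappa+\tfrac12\lambda^2v^2\sigma a .
\end{aligned}\tag{2}
$$
Here $M_A^2=2\mu(A_\lambda+\kappa s)/\sigma$, and the charged Higgs mass is $m_{H^\pm}^2=M_A^2+m_W^2-\lambda^2v^2$.

The CP-odd matrix [1, 2] has diagonal entries $M_A^2$ and $\lambda v^2\sigma(A_\lambda+4\kappa s)/(2s)-3\kappa sA_\kappa$, and off-diagonal entry $\lambda v(A_\lambda-2\kappa s)$. It has no negative eigenvalue only if
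$$M_A^2>0,\qquad \kappa A_\kappa\le 3\lambda^2v^2\,\kappa A_\lambda/M_A^2 .\tag{3}$$

We denote the unit eigenvector of the state with $m_h=125$ GeV by $(e_1,e_2,e_3)$, with $e_1>0$. Its couplings relative to the SM are
$$C_V=e_1,\qquad C_t=e_1+e_2\cot\beta,\qquad C_b=e_1-e_2\tan\beta .$$

Numerical statements use the naturalness assumption of ACF,
$$\Delta_t\le(125^2-110^2)\ {\rm GeV}^2=3525\ {\rm GeV}^2 .\tag{4}$$
Where indicated, we also assume
$$C_V^2\ge0.9,\qquad |C_t-C_b|\le0.2,\qquad \Gamma(h\to\text{non-SM})\le1\ {\rm MeV}.\tag{5}$$
These are round figures of the size of the LHC limits [13], not the result of a fit.

## 3 Reaching 125 GeV in a Stable Vacuum

### 3.1 The mass bound and perturbativity

We first use eq. (3) to eliminate $A_\kappa$. With $\rho=\kappa/\lambda$, it says that $a+\rho>0$ and
$$\kappa sA_\kappa\le\frac32\lambda^2v^2\sigma\,\frac{a\rho}{a+\rho}\le\frac38\lambda^2v^2\sigma(a+\rho).$$
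Suppose that $\lambda^2+\kappa^2\le k^2$ and that $a\le a_0$ for some $a_0\ge0$. Since $\lambda\kappa\le k^2/2$,
$$\mathcal M_{33}\le4\kappa^2s^2+B,\qquad B=\Big(\frac{7a_0}{8}+\frac3{16}\Big)k^2v^2 .\tag{6}$$

Now evaluate $\mathcal M$ on the vector $n=(1,0,-t)$, with $t=\sigma\lambda v/(6\mu)$:
$$n^T\mathcal Mn\le M_0^2+\sigma^2v^2\Big[\Big(1-\frac{2}{3\sigma}+\frac a3\Big)\lambda^2+\frac23\lambda\kappa+\frac19\kappa^2\Big]+Bt^2 .$$
The coefficient of $\lambda^2$ is at most $(1+a_0)/3$. The bracket is therefore at most $\eta k^2$, where $\eta$ is the larger eigenvalue of the resulting quadratic form:
$$\eta(a_0)=\frac{4+3a_0+\sqrt{(2+3a_0)^2+36}}{18}.\tag{7}$$

For a lower bound, let $m_1$ be the smallest CP-even mass. Let $\zeta$ be the total SM-like fraction carried by states lighter than $h$. The projection of $n$ onto those states has length at most $\sqrt\zeta+t$, so
$$n^T\mathcal Mn\ge m_h^2(1+t^2)-(m_h^2-m_1^2)(\sqrt\zeta+t)^2 .$$
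Combining the two bounds and using $\cos^22\beta+\sigma^2=1$, we find
$$\boxed{\,m_h^2\le\Delta_t+\max\{m_Z^2,\ \eta k^2v^2\}+(m_h^2-m_1^2)(\sqrt\zeta+t)^2-(m_h^2-B)\,t^2\,}\tag{8}$$

This holds for every $A_\kappa$ and $\tan\beta$, for both signs of $\kappa$, and for any mass ordering. For perturbativity up to the GUT scale we adopt the usual estimate $k^2=1/2$ [2, 12], so that $k^2v^2=15138\ {\rm GeV}^2$. Extra matter can be accommodated by changing $k$.

### 3.2 Competing minima

#### 3.2.1 Reduction to one variable

A rescaling of the doublets absorbs the stop term. Set $\alpha=(1+4\delta/g^2)^{1/4}$ and
$$T=\alpha x+y/\alpha,\qquad D=\alpha x-y/\alpha,\qquad Y=2P,\qquad Q=T^2-D^2-|Y|^2 .$$
The physical domain is $T\ge0$, $Q\ge0$, and charge is broken when $Q>0$.

With $\epsilon=g^2(\alpha^2-1)/2$, define
$$\Lambda_D=g^2+2\epsilon,\qquad \Lambda_Y=\lambda^2+\epsilon,\qquad \Lambda_Q=\tfrac12g_2^2+\epsilon<\Lambda_D,$$
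$$m_\pm^2=\tfrac12\big(m_{H_u}^2/\alpha\pm\alpha m_{H_d}^2\big),\qquad \lambda_\pm=\tfrac12\lambda^2(1/\alpha\pm\alpha),\qquad n_\pm=m_\pm^2+\lambda_\pm|S|^2 .$$
The potential becomes
$$V=V_S+n_+T+n_-D-{\rm Re}(bY)+\tfrac14\big(\Lambda_DD^2+\Lambda_Y|Y|^2+\Lambda_QQ\big).\tag{9}$$

Add and subtract $\omega Q/4$, and complete the squares. For any real $\omega$ away from the poles,
$$
\begin{aligned}
V={}&\Phi(S,\omega)+\frac{\Lambda_Q+\omega}{4}Q-\frac\omega4\Big(T-\frac{2n_+}{\omega}\Big)^2\\
&+\frac{\Lambda_D+\omega}{4}\Big(D+\frac{2n_-}{\Lambda_D+\omega}\Big)^2+\frac{\Lambda_Y+\omega}{4}\Big|Y-\frac{2b^*}{\Lambda_Y+\omega}\Big|^2,
\end{aligned}\tag{10}
$$
where
$$\Phi=V_S+\frac{n_+^2}{\omega}-\frac{n_-^2}{\Lambda_D+\omega}-\frac{|b|^2}{\Lambda_Y+\omega}.$$

The function $\Phi$ has the same form as $V_S$:
$$\Phi=c_4|S|^4+{\rm Re}(c_3S^3)+c_2|S|^2+c_0,\tag{11}$$
with
$$
\begin{aligned}
c_4&=\kappa^2-\frac{\kappa^2\lambda^2}{\Lambda_Y+\omega}+\frac{\lambda_+^2}{\omega}-\frac{\lambda_-^2}{\Lambda_D+\omega},\\
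c_3&=\frac23\kappa A_\kappa-\frac{2\kappa\lambda^2A_\lambda}{\Lambda_Y+\omega},\\
c_2&=m_S^2-\frac{\lambda^2|A_\lambda|^2}{\Lambda_Y+\omega}+\frac{2\lambda_+m_+^2}{\omega}-\frac{2\lambda_-m_-^2}{\Lambda_D+\omega},\\
c_0&=\frac{m_+^4}{\omega}-\frac{m_-^4}{\Lambda_D+\omega}.
\end{aligned}\tag{12}
$$
Its non-zero stationary points therefore follow from a quadratic equation, with roots
$$\varrho_\pm=\frac{3|c_3|\pm\sqrt{9|c_3|^2-32c_2c_4}}{8c_4}.$$
For $\omega>0$ we have $c_4>0$, and the minimum of $\Phi$ over complex $S$ is
$$
\Psi(\omega)=\begin{cases}c_0,&|c_3|^2\le4c_2c_4,\\[2pt] c_0-\varrho_+^3\big(c_4\varrho_+-\tfrac12|c_3|\big),&\text{otherwise.}\end{cases}\tag{13}
$$

We now compare $\Psi$ with the global minimum $V_{\min}$.

Given any $S$ and any $\omega>0$, choose $D$ and $Y$ so that their squares in eq. (10) vanish, and choose $T$ so that $Q=0$. This configuration has $V\le\Phi$. Hence $V_{\min}\le\Psi(\omega)$.

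Conversely, take any configuration with $n_+\ge0$ and set $\omega=2n_+/T$. If $T=0$ let $\omega\to\infty$ instead, and if $n_+=0$ let $\omega\to0$. The only negative term in eq. (10) then vanishes, so $V\ge\inf_{\omega>0}\Psi$.

Since $n_+\ge m_+^2$, we have shown that
$$\boxed{\,V_{\min}=\inf_{\omega>0}\Psi(\omega)\qquad\text{if } m_+^2\ge0 .\,}\tag{14}$$
In this case the realistic vacuum, of energy $V_r$, is a global minimum if and only if $\Psi(\omega)\ge V_r$ for all $\omega>0$.

At tree level, the condition $m_+^2\ge0$ reads $m_{H^\pm}^2\ge m_W^2+2\mu^2$. The opposite case is treated in Section 3.2.3. The derivation includes all CP-violating and charge-breaking directions, and it is unchanged for complex $A$-terms.

A single value of $\omega$ already gives a useful constraint. At the realistic vacuum, the $Y$ square vanishes for $\omega_r=M_A^2/v^2-\Lambda_Y$. Stationarity on the surface $Q=0$ then makes the other two squares vanish. Hence $\Phi(s,\omega_r)=V_r$ and $\partial_S\Phi=0$ there.

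If $\omega_r>0$, stability requires $s$ to minimize $\Phi(S,\omega_r)$. This means $0\le-c_3\le2c_4s$, or
$$0\le\frac{3\lambda^2v^2\kappa A_\lambda}{M_A^2}-\kappa A_\kappa\le3s\,c_4(\omega_r).\tag{15}$$
The left inequality reproduces eq. (3). As $v\to0$ with $\kappa>0$, eq. (15) becomes the familiar singlet window $-3\kappa s\le A_\kappa\le0$ [2, 7].

#### 3.2.2 Charge-breaking minima

Suppose that a local minimum has $Q>0$ and $S\ne0$. Near it, $T$, $D$ and $Y$ are unconstrained. There are three cases.

- If $\Lambda_Y<\Lambda_Q$, then $V$ is strictly concave in $Y$, which is impossible at a minimum.
- If $\Lambda_Y=\Lambda_Q$, the $YY$ block of the Hessian vanishes. The $YS$ block does not, because $\partial b/\partial S^*=2\lambda\kappa S^*\neq0$. The Hessian is therefore indefinite.
- If $\Lambda_Y>\Lambda_Q$, put $\omega=-\Lambda_Q$ in eq. (10). Then $V$ equals $\Phi$ plus three squares with positive coefficients, so $S$ must be a local minimum of $\Phi$.

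In the last case $0<\Lambda_Y-\Lambda_Q<\lambda^2$, and eq. (12) gives $c_4<0$. A minimum in the phase of $S$ has ${\rm Re}(c_3S^3)=-|c_3||S|^3$. With $z=|S|^2$, this leaves
$$\Phi=c_4z^2-|c_3|z^{3/2}+c_2z+c_0 .$$
This function is strictly concave and has no minimum at $z>0$.

Therefore **every charge-breaking local minimum has $S=0$**, for all values of the parameters. The singlet value picked out in [8] is the only possible one.

The minimum at $S=0$ is elementary. There $V$ is linear in $|P|^2$, so we may take $|P|^2=0$ or $|P|^2=xy$. What remains is a quadratic function on the quadrant $x,y\ge0$. Let $\Lambda_0=\min(\Lambda_Q,\Lambda_Y)$. The minimum, which we call $V_0$, is the smallest applicable entry below.

| Value | Applies when |
|---|---|
| $0$ | always |
| $-m_{H_u}^4/(g^2+4\delta)$ | $m_{H_u}^2<0$ |
| $-m_{H_d}^4/g^2$ | $m_{H_d}^2<0$ |
| $-m_+^4/\Lambda_0-m_-^4/(\Lambda_D-\Lambda_0)$ | $-m_+^2/\Lambda_0>\lvert m_-^2\rvert/(\Lambda_D-\Lambda_0)$ |

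#### 3.2.3 The case $m_+^2<0$

Section 3.2.1 covers all configurations outside the disc of singlet values where $n_+<0$. Suppose that a global minimum lies inside this disc, at a point with $b\ne0$.

For $-\Lambda_0\le\omega<0$, every term after $\Phi$ in eq. (10) is non-negative. The three squares vanish at a point with $T>0$, and at that point $Q=-4\,\partial_\omega\Phi$.

On this interval $\Phi$ is concave in $\omega$. It tends to $-\infty$ as $\omega\to0$, and also as $\omega\to-\Lambda_Y$ if that is the other endpoint. Its maximum is thus either stationary, or lies at $\omega=-\Lambda_Q$ with $\partial_\omega\Phi<0$.

In both cases the point where the squares vanish is physical and has $V=\Phi$, so it minimizes $V$ over the doublets. The second case would be a charge-breaking minimum with $S\ne0$, which we have excluded. Stationarity in $S$ then gives
$$\partial_S\Phi=\partial_\omega\Phi=0,\qquad -\Lambda_0\le\omega<0,\qquad n_+<0 .\tag{16}$$
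Conversely, every solution of eq. (16) describes a field configuration with $V=\Phi$. The equation for $S$ is the quadratic solved above, so generically one algebraic equation in $\omega$ remains for each root $\varrho_\pm$.

The zeros of $b$ are $S=0$ and three equivalent points with $|S|=|A_\lambda/\kappa|$. At each of them, the minimum over the doublets is $V_S$ plus the value from the table, with $m_{H_{u,d}}^2$ shifted by $\lambda^2|S|^2$.

For $m_+^2<0$, therefore, $V_{\min}$ is the least of:

1. $\inf_{\omega>0}\Psi(\omega)$;
2. the values at the zeros of $b$;
3. the values of $\Phi$ at the solutions of eq. (16).

#### 3.2.4 A closed criterion for vanishing $A$-terms

Let $A_\lambda=A_\kappa=0$, so that $\kappa>0$ by eq. (3). Assume that $\mathcal M$ is positive definite and that
$$\delta<2\lambda^3/\kappa+\lambda^4/\kappa^2 .\tag{17}$$
This is automatic at tree level. Section 5.2 shows that it also holds on the pull-down branches.

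A global minimum with $S\ne0$ is neutral. It aligns the phase of $P$ with that of $S^2$, so it is described by real doublet fields $\phi_u,\phi_d$ and by $z=|S|^2>0$. The potential is quadratic in $z$. Completing the square shows that $(\phi_u,\phi_d)$ is a local minimum of $W=W_2+W_4$, where $W_2$ is a quadratic form and
$$W_4=\frac{g^2}4(\phi_u^2-\phi_d^2)^2+\delta\phi_u^4+\frac{\lambda^3}{\kappa}\phi_u\phi_d(\phi_u^2+\phi_d^2)-\frac{\lambda^4}{4\kappa^2}(\phi_u^2+\phi_d^2)^2 .\tag{18}$$
Condition (17) says that $W_4(1,-1)<0$.

The realistic vacuum is a non-degenerate minimum of $W$. Up to sign, it is the only minimum on its line through the origin. Suppose that there is another minimum, and choose linear coordinates in which the two lie at $(1,0)$ and $(0,1)$. Stationarity at both points forces
$$W=p_1(\xi_1^4-2\xi_1^2)+p_2(\xi_2^4-2\xi_2^2)+q_1\xi_1\xi_2(\xi_1^2+\xi_2^2-1)+q_2\xi_1^2\xi_2^2 .$$
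Label the points so that $p_1\le p_2$. Both Hessians are positive semidefinite, which gives $p_1\ge0$, $q_2\ge2p_1$ and
$$q_1^2\le4p_1(q_2-2p_2)\le4p_1(q_2-2p_1).$$
It follows that
$$W_4\ge p_1(\xi_1^2+\xi_2^2)^2+q_1\xi_1\xi_2(\xi_1^2+\xi_2^2)+(q_2-2p_1)\xi_1^2\xi_2^2\ge0$$
everywhere. This contradicts eq. (17).

Any deeper minimum therefore has $S=0$. In the absence of cubic terms, $V_r$ equals minus the quartic part of $V$. With $r=\kappa\sigma/\lambda$, the realistic vacuum is a global minimum if and only if
$$\boxed{\,\kappa^2s^4+(1-r)\mu^2v^2+\tfrac14\mathcal M_{11}v^2\ \ge\ -V_0\,}\tag{19}$$
where $V_0$ is read from the table.

## 4 Push-up Scenario

In this scenario one CP-even state is lighter than $h$. We use the chargino bound $\mu\ge100$ GeV, which gives $t\le0.2051$ for $k^2=1/2$. The first condition in eq. (5) gives $\zeta\le0.1$. For $m_1<80$ GeV we use the LEP bound [14] in the form adopted by ACF, $\zeta\le0.01$.

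Take $a_0=1/3$ in eq. (8). In units of GeV², $\eta k^2v^2<9847$ and $m_h^2-B>8371$. Together with eq. (4), this gives
$$m_h^2\le3525+9847+(m_h^2-m_1^2)(\sqrt\zeta+t)^2-8371\,t^2 .\tag{20}$$
Replace $m_h^2-m_1^2$ and $\zeta$ by their largest allowed values. The right side then increases with $t$, and there are two regions.

- For $m_1<80$ GeV, we have $m_h^2-m_1^2\le15625$. The last two terms sum to less than 1103.
- For $m_1\ge80$ GeV, we have $m_h^2-m_1^2\le9225$. They sum to less than 2156.

In both regions the right side is below 15528, whereas $m_h^2=15625$. The perturbative push-up scenario therefore requires
$$\boxed{A_\lambda>\mu/3}\tag{21}$$
for every $A_\kappa$ and $\tan\beta$.

## 5 Pull-down Scenario

Now $h$ is the lightest CP-even state, so $m_1=m_h$.

### 5.1 $\lambda^2+\kappa^2\le1/2$

Take $a_0=0.9$. Then $B<14760\ {\rm GeV}^2<m_h^2$ and $\eta k^2v^2<12045\ {\rm GeV}^2$. Equations (4) and (8) would give $m_h^2<15570\ {\rm GeV}^2$, which is too small. Hence
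$$\boxed{A_\lambda>0.9\,\mu}\tag{22}$$
for every $A_\kappa$, $\tan\beta$ and $\mu$. No limit on Higgs couplings enters this bound.

The constant is nearly the best that the mass matrices allow. Take $\tan\beta=1$, $A_\kappa=0$, $\kappa=0.47\lambda$, $\lambda^2+\kappa^2=1/2$ and $A_\lambda=0.92\,\mu$. As $\mu\to\infty$ there are no tachyons, and
$$m_h^2-\Delta_t\to\lambda^2v^2\big[1-(0.07/0.47)^2\big]\simeq(110.1\ {\rm GeV})^2 .$$
So 0.9 cannot be replaced by 0.92.

Equation (8) also applies to heavy stops. For $A_\lambda\le0$ it gives
$$m_h^2\le\Delta_t+(93.2\ {\rm GeV})^2 .$$
This exceeds the MSSM tree-level ceiling by only 2 GeV, whatever the stop mass.

### 5.2 Larger couplings

We now set $A_\lambda=A_\kappa=0$ and leave $\lambda$ and $\kappa$ unrestricted. The two branches of ACF are $r<1$ and $r>1$.

Their estimate of the pull-down is $\Delta_s=(\mathcal M_{13})^2/\mathcal M_{33}$. The trial vector $(1,0,-\mathcal M_{13}/\mathcal M_{33})$ shows that
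$$m_h^2\le\mathcal M_{11}-\Delta_s=M_0^2+v^2\big(2\lambda^3\sigma/\kappa-\lambda^4/\kappa^2\big).$$
By eq. (4), $2\lambda^3v^2/\kappa>3780\ {\rm GeV}^2>\Delta_t$. For $\tan\beta\ge1$ we also have $\Delta_t\ge\delta v^2$. So eq. (17) holds, and eq. (19) decides stability on both branches.

**The branch $r<1$.** Put $w=(1-r)\mu^2>0$ and $N=M_0^2+m_W^2\sigma^2$. Stationarity in $v$ gives
$$m_{H_u}^2\sin^2\beta+m_{H_d}^2\cos^2\beta=-\big(w+\tfrac12\mathcal M_{11}\big).$$
Along $S=P=0$ with $x/y=\tan^2\beta$, the potential therefore reaches $-v^2(w+\frac12\mathcal M_{11})^2/N$.

Using $\kappa^2s^4=v^2w^2/\Delta_s$, the requirement that $V_r$ lie no higher can be written as
$$\big(w+\tfrac12\mathcal M_{11}\big)^2\Big(\frac1N-\frac1{\mathcal M_{11}}\Big)\le w^2\Big(\frac1{\Delta_s}-\frac1{\mathcal M_{11}}\Big).$$
For $\lambda v\ge m_W$ we have $N\le\mathcal M_{11}$, and the inequality implies
$$\Delta_s\le M_0^2+m_W^2\sin^22\beta\tag{23}$$
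for every $\mu$.

The ACF example $\lambda=1$, $\kappa=0.65$, $\tan\beta=1.5$ has $\Delta_s\simeq(107\ {\rm GeV})^2$, while $N<(102\ {\rm GeV})^2$. It is not a global minimum for any $\mu$. At large $\mu$, where $m_h^2\to\mathcal M_{11}-\Delta_s$, eq. (23) becomes $\lambda^2v^2\le m_W^2+m_h^2/\sigma^2$. For $\tan\beta=1.5$ this means $\lambda<0.91$.

**A sum rule for both branches.** Without $A$-terms, the potential has an $R$-symmetry whose Goldstone boson is a pseudoscalar $a_1$. Following [11], we treat it as a phase. Give $S$, $H_u^0$ and $H_d^0$ the phases $\theta$, $2\theta\cos^2\beta$ and $2\theta\sin^2\beta$. This mode drops out of $V$ and does not mix with the $Z$. Its kinetic term is
$$\big(|S|^2+4\cos^4\!\beta\,|H_u^0|^2+4\sin^4\!\beta\,|H_d^0|^2\big)(\partial\theta)^2 .$$

Define
$$\ell=\lambda v\sigma,\qquad \nu=e_2\cot2\beta,\qquad X=\lambda v\mu\,e_3,\qquad E=X+\ell^2(e_1+2\nu).$$
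Expanding the kinetic term to first order in $h$ gives $\frac12(\partial a_1)^2(1+\sqrt2\,\gamma h/v)$, where
$$\gamma=\frac{E}{\mu^2+\ell^2},\qquad \Gamma(h\to a_1a_1)=\frac{m_h^3\gamma^2}{64\pi v^2}\simeq321\,\gamma^2\ {\rm MeV}.\tag{24}$$

The mass that the singlet sector has to supply is measured by
$$L=(m_h^2-M_0^2)e_1+(m_Z^2\sigma\cos2\beta-\Delta_t\cot\beta)e_2 .$$
The first and third rows of $\mathcal Me=m_h^2e$ read
$$L=\ell^2(e_1+\nu)+2(1-r)X,\tag{25}$$
$$\frac{m_h^2\sigma^2}{2\mu^2}X=\ell^2\big[(1-r)e_1-r\nu\big]+2r^2X .\tag{26}$$
Multiply eq. (25) by $1+r$ and use eq. (26) to eliminate $r^2X$. The result is the exact sum rule
$$\boxed{\,2\gamma\,(\mu^2+\ell^2)=(1+r)L+3\ell^2\nu+\frac{m_h^2\sigma\ell}{2\mu}\,e_3\,}\tag{27}$$

Up to mixing terms, raising the Higgs mass above $M_0$ forces the decay $h\to a_1a_1$. At large $s$, eq. (27) reduces to eq. (4.11) of Dobrescu and Matchev [11]. The exact form is needed here because natural values of $\mu$ have $s\sim v$.

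As an illustration, take the untuned ACF example $\lambda=1$, $\kappa=3.2$, $\tan\beta=1.5$, with $\mu=200$ GeV and $\Delta_t=0$. Dropping the mixing terms gives a width of about 60 MeV, compared with a total SM width of 4 MeV.

**Exclusion for all couplings.** We now show that the mixing terms cannot cancel this effect. Assume eqs. (4) and (5), together with $\mu\le200$ GeV and $1\le\tan\beta\le2$. Then
$$\sigma\ge0.8,\quad e_1\ge0.948,\quad |e_2|\le0.1\sigma,\quad |\nu|\le0.06,\quad |e_3|\le0.317,\quad |\gamma|\le0.056 .$$
We also have $\cos^22\beta\le0.36$ and $\sigma^2|\cos2\beta|\le0.385$. In units of GeV²,
$$L\ge0.948\,(12100-0.36\,m_Z^2)-0.1\,(0.385\,m_Z^2+3525)>7950 .\tag{28}$$

Next, $X=\ell\mu e_3/\sigma$, so the bound on $\gamma$ implies
$$0.828\,\ell^2-0.397\,\ell\mu\le0.056\,(\mu^2+\ell^2).$$
Hence $\ell\le0.63\,\mu$ and $E\le3130$. Since $r>0$, three cases remain.

- **$r\ge\frac12$.** Equation (27) gives $\frac32L\le6260+2858+1561$, so $L<7120$.
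- **$r<\frac12$ and $X\ge0$.** Equation (25) gives $L\le\ell^2(e_1+\nu)+2X\le2E\le6260$.
- **$r<\frac12$ and $X<0$.** Equation (26) gives $2r^2|X|\ge\frac12\ell^2(e_1-\nu)$, so $|X|\ge\ell^2(e_1-\nu)$. Equation (25) then gives $L\le2\nu\ell^2<1910$.

Each case contradicts eq. (28). Thus, **with vanishing $A$-terms, $\mu\le200$ GeV and $1\le\tan\beta\le2$, no values of $\lambda$ and $\kappa$ give a 125 GeV Higgs boson satisfying eqs. (4) and (5).** The argument did not use the mass ordering, so it covers the push-up scenario as well.

## 6 Conclusions

The natural islands of the scale-invariant NMSSM are smaller than the analysis of ACF established. With perturbative couplings, $A_\lambda$ must exceed $0.9\,\mu$ in the pull-down scenario and $\mu/3$ in the push-up scenario. No choice of $A_\kappa$ or $\tan\beta$ avoids this. With vanishing $A$-terms, giving up perturbativity does not help at small $\tan\beta$ and natural $\mu$.

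Global stability can be decided without a search through field space. For $m_+^2\ge0$ it is governed by the single elementary function $\Psi(\omega)$. Otherwise one adds the candidates of Section 3.2.3. For vanishing $A$-terms, eq. (19) is necessary and sufficient under the mild condition (17).

These results have limits. The exclusion in Section 5.2 is proved at $A_\lambda=A_\kappa=0$. To first order in the $A$-terms, the pseudoscalar mass is [11]
$$m_{a_1}^2=\frac{\frac92\lambda\sigma v^2sA_\lambda-3\kappa s^3A_\kappa}{s^2+v^2\sigma^2}.$$
So $A$-terms of order 10 GeV can close the decay and restore the untuned non-perturbative island. They cannot restore the perturbative one.

We have also left out vacuum lifetimes, sfermion directions, and loop corrections beyond the stop quartic. Those corrections matter most when $\lambda$ or $\kappa$ is large, and including them is the natural next step.
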